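\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rmds}[thm]{Reminders}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\N{\mathbb N}
\def\nn{\mathbb N_{0}}
\def\fa{{\mathfrak{a}}}
\def\fb{{\mathfrak{b}}}
\def\fm{{\mathfrak{m}}}
\def\fn{{\mathfrak{n}}}
\def\fp{{\mathfrak{p}}}
\def\fq{{\mathfrak{q}}}
\def\bs{{\mathbf{s}}}
\def\bt{{\mathbf{t}}}
\def\lra{\longrightarrow}

\begin{document}

\title[TEST EXPONENTS WITHOUT TEST ELEMENTS]{TEST EXPONENTS FOR PARAMETER
IDEALS WITHOUT TEST ELEMENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13A35; Secondary 13D45, 13F40}


\keywords{Prime characteristic, tight closure, test exponent, parameter ideal,
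local cohomology, excellent ring.}

\begin{abstract}
R. Y. Sharp proved that, in an equidimensional excellent local ring of prime
characteristic, a single check, with an exponent that does not depend on the
ideal, suffices to show that an element lies in the tight closure of a
parameter ideal. His proof, and the later one by Hochster and Yao, rest on the
existence of weak test elements and on colon-capturing.

We give a short proof that uses neither of these theorems. They are replaced by
one calculation with a regular sequence in a power series ring, and only
textbook commutative algebra is assumed. The Hartshorne--Speiser--Lyubeznik
Theorem is not used either, and Sharp's exponent $p^{m_0+v_0}$ is lowered to
$p^{v_0}$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\sc Introduction}
\label{in}

In this paper $(R,\fm)$ is a commutative Noetherian local ring of prime
characteristic $p$ and dimension $d>0$, and $R^{\circ}$ is the set of its
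elements that lie in no minimal prime. We write $\N$ and $\nn$ for the sets of
positive and non-negative integers. For an ideal $\fa$, the ideal generated by
$\{y^{p^n} : y \in \fa\}$ is written $\fa^{[p^n]}$. The {\em tight closure\/}
$\fa^*$ of Hochster and Huneke \cite{HH90} consists of those $r \in R$ for which
some $c \in R^{\circ}$ satisfies $cr^{p^n} \in \fa^{[p^n]}$ for all large $n$.
The {\em Frobenius closure\/} $\fa^F$ consists of those $r$ with
$r^{p^n} \in \fa^{[p^n]}$ for some $n$. By a {\em parameter ideal\/} we mean an
ideal generated by part, or all, of a system of parameters.

Given $c \in R^{\circ}$, call $p^{e}$ a {\em test exponent for $c$, $\fa$\/} if
$r \in \fa^*$ as soon as $cr^{p^n} \in \fa^{[p^n]}$ holds for one $n \geq e$.
This notion comes from \cite{HH00}. Sharp \cite[Theorem 2.3]{S06} proved the
following.

\medskip
\noindent{\bf Theorem} (Sharp). {\it If $R$ is equidimensional and excellent,
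and $c \in R^{\circ}$, then $p^{m_0+v_0}$ is a test exponent for $c$, $\fa$ for
every parameter ideal $\fa$ of $R$.}
\medskip

Here $m_0$ is the least integer such that the $m_0$-th iterate of the Frobenius
action on $H^d_{\fm}(R)$ kills every element killed by some iterate, and $v_0$
is the stability index recalled in Lemma \ref{chain} below.

Sharp's proof calls on three substantial results:
\begin{enumerate}
\item[(a)] the theorem of Hartshorne--Speiser \cite{HS} and Lyubeznik \cite{L},
which says that $m_0$ exists;
\item[(b)] colon-capturing for equidimensional excellent local rings, in the
form of \cite[Theorem 2.9]{Sm};
\item[(c)] the existence of weak test elements in excellent local rings
\cite[Theorem 6.1]{HH94}.
\end{enumerate}
The simplest earlier proof known to us is that of Hochster and Yao \cite{HY},
who obtain a uniform test exponent from a general result about Artinian
modules. They dispense with (a), but still rely on (b) and (c). Once these are
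granted their argument is brief, but (c) is a hard theorem. It was first proved
by means of the Gamma construction, and the alternative proof in \cite{S12}
requires an extensive theory of modules with a Frobenius action.

The purpose of this paper is to prove Sharp's theorem, with $v_0$ in place of
$m_0+v_0$, without any of (a), (b) and (c). No theorem of tight closure theory
is used, and neither is local duality or the flatness of Frobenius on regular
rings. What we assume is listed in \ref{ntn} and \ref{rmd}. The point is that
(b) and (c) can be replaced together by a statement about a {\em single\/}
application of Frobenius to $H^d_{\fm}(R)$, and that this statement can be
checked by hand in a power series ring. This is done in Theorem \ref{key}.

The individual devices all have precedents. The descending chain in Lemma
\ref{chain} is Sharp's \cite[Theorem 1.11]{S06}. Chains of this kind also occur
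in \cite{HH00} and \cite{HY}, and we regard the exponent $v_0$ as implicit in
\cite{HY}. The use of Krull's Intersection Theorem in \S\ref{tc} follows
\cite{S06}. In Theorem \ref{key}, the passage to a complete intersection is
borrowed from the proof of colon-capturing in \cite[\S 7]{HH90}, the factor
$(g_1\cdots g_h)^{p-1}$ is Fedder's \cite{F}, and the squaring of the multiplier
is familiar from constructions of test elements. Annihilators of Frobenius
torsion are central to \cite{S12}, and Lemma \ref{phi} is a known property of
power series rings (see \cite{DEST} for the general setting). The conclusion of
Theorem \ref{key} can itself be deduced from (b) and (c); our contribution is
its direct proof.

\section{\sc The Frobenius action on the top local cohomology module}
\label{lc}

\begin{ntn}
\label{ntn}
Let $H := H^d_{\fm}(R)$. This is an Artinian $R$-module \cite[7.1.3]{BS}, and
the Frobenius homomorphism induces an additive map $x : H \lra H$ with
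$x(r\eta) = r^px\eta$. Let $\Gamma_x(H)$ be the $R$-submodule of elements killed
by some power of $x$. Note that $x\eta \in \Gamma_x(H)$ if and only if
$\eta \in \Gamma_x(H)$.

Let $a_1,\ldots,a_d$ be a system of parameters for $R$. For $\bt \in \N^d$ and
$\bs \in \nn^d$, put $\fq_{\bt} := (a_1^{t_1},\ldots,a_d^{t_d})R$ and
$a^{\bs} := a_1^{s_1}\cdots a_d^{s_d}$. The \v{C}ech complex
\cite[\S 5.1]{BS} represents each element of $H$ as a class $[y/a^{\bt}]$ with
$y \in R$ and $\bt \in \N^d$. We have $x[y/a^{\bt}] = [y^p/a^{p\bt}]$, and
\begin{equation}
\label{zero}
[y/a^{\bt}] = 0 \quad \Longleftrightarrow \quad
a^{\bs}y \in \fq_{\bs+\bt} \mbox{ for some } \bs \in \nn^d.
\end{equation}
\end{ntn}

\begin{rmds}
\label{rmd}
Besides prime avoidance, Krull's Intersection Theorem and the basic properties
of completions and of regular local rings, we need the following facts.
\begin{enumerate}
\item[(i)] The completion $\widehat{R}$ has a coefficient field
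\cite[Theorem 28.3]{M}.
\item[(ii)] If $R$ is excellent, then its formal fibres are regular, by
definition. If it is also equidimensional, then so is $\widehat{R}$, by
Ratliff's Theorem \cite[Theorem 31.7]{M}.
\item[(iii)] If $z_1,\ldots,z_m$ is a system of parameters for a regular local
ring, then
$$
\left((z_1^{s_1+t_1},\ldots,z_m^{s_m+t_m}) : z_1^{s_1}\cdots z_m^{s_m}\right)
= (z_1^{t_1},\ldots,z_m^{t_m})
$$
for all $\bs \in \nn^m$ and $\bt \in \N^m$. Indeed, any positive powers of the
$z_i$, in any order, form a regular sequence, and so the factors $z_i^{s_i}$ can
be cancelled one at a time.
\end{enumerate}
\end{rmds}

\begin{lem}
\label{chain}
Let $c \in R$, and put $N_n := \{\eta \in H : cx^n\eta \in \Gamma_x(H)\}$ for
$n \in \nn$. There is a least $v_0 \in \nn$ with $N_{v_0} = N_{v_0+1}$. An
element that lies in $N_{n_1}$ for one $n_1 \geq v_0$ lies in $N_n$ for all
$n \in \nn$.
\end{lem}

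\begin{proof}
The $N_n$ are $R$-submodules of $H$, and $N_{n+1} \subseteq N_n$ because
$x(cx^n\eta) = c^{p-1}(cx^{n+1}\eta)$. As $H$ is Artinian, $v_0$ exists. Since
$N_{n+1} = \{\eta \in H : x\eta \in N_n\}$, the chain is constant from $N_{v_0}$
onwards.
\end{proof}

The modules $N_n/\Gamma_x(H)$ form the chain of \cite[Theorem 1.11]{S06}, so
$v_0$ is exactly Sharp's {\em $Rc$-stability index\/} of $H/\Gamma_x(H)$. It
depends only on $R$ and $c$.

An additive map $\phi$ from a ring of characteristic $p$ to itself is
{\em $p^{-1}$-linear\/} if $\phi(w^pv) = w\phi(v)$ for all $v,w$. Such a map
sends $\fb^{[p]}$ into $\fb$, for every ideal $\fb$.

\begin{lem}
\label{phi}
Let $S = K[[Z_1,\ldots,Z_m]]$, where $K$ is any field of characteristic $p$, and
let $P$ be an ideal of $S$. If $v \in S \setminus P^{[p]}$, then
$\phi(v) \notin P$ for some $p^{-1}$-linear map $\phi : S \lra S$.
\end{lem}

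\begin{proof}
Let $\Lambda$ be a basis of $K$ over $K^p$. Expanding each coefficient in this
basis, and dividing each exponent by $p$ with remainder, we can write each
$w \in S$ uniquely as
$$
w = \sum_{\lambda \in \Lambda,\ \mu \in \{0,\ldots,p-1\}^m}
\lambda Z^{\mu}\,\phi_{\lambda,\mu}(w)^p
\qquad \mbox{with } \phi_{\lambda,\mu}(w) \in S,
$$
where each power of the maximal ideal contains all but finitely many terms. By
uniqueness, the maps $\phi_{\lambda,\mu}$ are $p^{-1}$-linear. If every
$\phi_{\lambda,\mu}(v)$ were in $P$, then $v$ would be in $P^{[p]}$, because
ideals of $S$ are closed.
\end{proof}

The following theorem does the work of both colon-capturing and test elements.

\begin{thm}
\label{key}
Assume that $R$ is reduced, equidimensional and excellent, and fix a system of
parameters $a_1,\ldots,a_d$. There exists $b \in R^{\circ}$ such that, for all
$y \in R$ and $\bt \in \N^d$,
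\begin{enumerate}
\item[(i)] if $x[y/a^{\bt}] = 0$, then $by \in \fq_{\bt}$;
\item[(ii)] if $[y/a^{\bt}] \in \Gamma_x(H)$, then $b^2y \in \fq_{\bt}$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $J$ be the intersection of the ideals
$(\fq_{\bt}\widehat{R} :_{\widehat{R}} y)$ over all pairs $(y,\bt)$ with
$x[y/a^{\bt}] = 0$. Since $\fq_{\bt}\widehat{R} \cap R = \fq_{\bt}$, it is enough
to show that $J$ meets $R^{\circ}$. Suppose that it does not. Then $J$ lies in a
prime ideal $\fp$ of $\widehat{R}$ that misses $R^{\circ}$. The prime
$\fp \cap R$ is minimal and $R$ is reduced, so $\widehat{R}_{\fp}$ is a
localization of a formal fibre of $R$, and is therefore regular. We shall find
an element of $J$ outside $\fp$.

Write $\widehat{R} = S/I$, where $S = K[[X_1,\ldots,X_d,Y_1,\ldots,Y_h]]$ and
$X_i$ maps to $a_i$, and let $P \subseteq S$ be the preimage of $\fp$. As
$\widehat{R}$ is equidimensional, $IS_P$ has height $h$. As $S_P/IS_P$ is
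regular, $IS_P$ is minimally generated by $h$ elements.

Choose $g_1,\ldots,g_h \in I$ in turn, taking $g_j$ outside the minimal primes
of $(X_1,\ldots,X_d,g_1,\ldots,g_{j-1})$ and outside the contraction to $S$ of
$(g_1,\ldots,g_{j-1})S_P + PIS_P$. None of these ideals contains $I$: the primes
because $I + (X_1,\ldots,X_d)$ has height $d+h$, and the contraction because
$IS_P$ needs $h$ generators. So prime avoidance, which allows one ideal that is
not prime, makes the choice possible. Then $X_1,\ldots,X_d,g_1,\ldots,g_h$ is a
system of parameters for $S$, and $g_1,\ldots,g_h$ generate $IS_P$. Pick
$u \in S \setminus P$ with $uI \subseteq (g_1,\ldots,g_h)$, and put
$g := g_1\cdots g_h$.

Because $S_P/IS_P$ is regular, the $g_j$ extend to a regular system of
parameters $g_1,\ldots,g_h,z_1,\ldots,z_l$ for $S_P$. By \ref{rmd}(iii),
$$
g^{p-1} \notin (g_1^p,\ldots,g_h^p,z_1^p,\ldots,z_l^p)S_P = P^{[p]}S_P.
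$$
Hence $ug^{p-1} \notin P^{[p]}$, and Lemma \ref{phi} provides a $p^{-1}$-linear
map $\phi : S \lra S$ with $\beta := \phi(ug^{p-1}) \notin P$.

Now let $x[y/a^{\bt}] = 0$, and lift $y$ to $w \in S$. By \eqref{zero}, there is
$\bs \in \nn^d$ with
$$
X^{\bs}w^p \in (X_1^{s_1+pt_1},\ldots,X_d^{s_d+pt_d}) + I.
$$
Multiply by $u$ and cancel $X^{\bs}$ by means of \ref{rmd}(iii), to obtain
$$
uw^p \in (X_1^{pt_1},\ldots,X_d^{pt_d},g_1,\ldots,g_h).
$$
Multiplication by $g^{p-1}$ gives
$ug^{p-1}w^p \in (X_1^{t_1},\ldots,X_d^{t_d},g_1,\ldots,g_h)^{[p]}$, and
application of $\phi$ gives
$$
\beta w \in (X_1^{t_1},\ldots,X_d^{t_d},g_1,\ldots,g_h)
\subseteq (X_1^{t_1},\ldots,X_d^{t_d}) + I.
$$
Thus the image of $\beta$ in $\widehat{R}$ lies in $J$ but not in $\fp$, a
contradiction.

(ii) By (i), $b$ annihilates the kernel of $x$. If $b^2x^{n+1}\eta = 0$, then
$x(bx^n\eta) = b^px^{n+1}\eta = 0$, and therefore $b^2x^n\eta = 0$. For
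$\eta = [y/a^{\bt}] \in \Gamma_x(H)$, descending induction on $n$ thus yields
$b^2x\eta = 0$. So $x[by/a^{\bt}] = b^px\eta = 0$, and (i) shows that
$b^2y \in \fq_{\bt}$.
\end{proof}

\section{\sc Application to test exponents}
\label{tc}

The next theorem contains Sharp's, because $m_0 + v_0 \geq v_0$ and every ideal
lies in its Frobenius closure. The ring need not be reduced, and $c$ need not be
a test element.

\begin{thm}
\label{main}
Assume that $R$ is equidimensional and excellent. Let $c \in R^{\circ}$, and let
$v_0$ be as in Lemma\/ {\rm \ref{chain}}. If $\fa$ is a parameter ideal of $R$,
and $r \in R$ satisfies $cr^{p^{n_1}} \in (\fa^{[p^{n_1}]})^F$ for one
$n_1 \geq v_0$, then $r \in \fa^*$.
\end{thm}

\begin{proof}
Choose a system of parameters $a_1,\ldots,a_d$ with $\fa = (a_1,\ldots,a_i)R$,
and let $\fn$ be the nilradical of $R$. Apply Theorem \ref{key} to $R/\fn$ and
the images of the $a_j$, and lift the resulting element to $b \in R^{\circ}$.
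The relations in \eqref{zero} persist modulo $\fn$, and so
$b^2y \in \fq_{\bt} + \fn$ whenever $[y/a^{\bt}] \in \Gamma_x(H)$.

Let $k \in \N$, and let $\bt = (1,\ldots,1,k,\ldots,k)$, with $i$ initial entries
$1$, so that $\fa \subseteq \fq_{\bt}$. The class
$$
cx^n[r/a^{\bt}] = [cr^{p^n}/a^{p^n\bt}]
$$
lies in $\Gamma_x(H)$ for $n = n_1$, by hypothesis. By Lemma \ref{chain}, it does
so for every $n \in \nn$. Hence
$$
b^2cr^{p^n} \in \fq_{p^n\bt} + \fn \subseteq \fa^{[p^n]} + \fn + \fm^k
\qquad \mbox{for all } n \in \nn.
$$
As $b$ does not depend on $k$, Krull's Intersection Theorem gives
$b^2cr^{p^n} \in \fa^{[p^n]} + \fn$. Take $e$ with $\fn^{[p^e]} = 0$. Then
$(b^2c)^{p^e}r^{p^{n+e}} \in \fa^{[p^{n+e}]}$ for all $n \in \nn$, and so
$r \in \fa^*$.
\end{proof}

We also recover both parts of \cite[Corollary 2.4]{S06}, again without $m_0$.
The only property of a {\em $p^{w_0}$-weak test element\/} $c$ that we need is
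that $cy^{p^{w_0}} \in \fb^{[p^{w_0}]}$ for every ideal $\fb$ and every
$y \in \fb^*$.

\begin{cor}
\label{cor}
Let $R$, $c$ and $v_0$ be as in Theorem\/ {\rm \ref{main}}, and let $\fa$ be any
parameter ideal of $R$.
\begin{enumerate}
\item[(i)] The power $p^{v_0}$ is a test exponent for $c$, $\fa$.
\item[(ii)] If $c$ is a $p^{w_0}$-weak test element, and $r \in R$ satisfies
$cr^{p^{n_1}} \in (\fa^{[p^{n_1}]})^*$ for one $n_1 \geq v_0+1$, then
$r \in \fa^*$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is a special case of Theorem \ref{main}. In (ii) we have
$c^{p^{w_0}+1}r^{p^{n_1+w_0}} \in \fa^{[p^{n_1+w_0}]}$. Since
$p^{w_0+1} \geq p^{w_0}+1$, it follows that
$$
\left(cr^{p^{n_1-1}}\right)^{p^{w_0+1}} \in
\left(\fa^{[p^{n_1-1}]}\right)^{[p^{w_0+1}]}.
$$
Thus $cr^{p^{n_1-1}} \in (\fa^{[p^{n_1-1}]})^F$, and Theorem \ref{main} applies.
\end{proof}

\begin{rmk}
Excellence was used only through \ref{rmd}(ii). The results of this section
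therefore hold whenever $\widehat{R}$ is equidimensional and the formal fibres
over the minimal primes of $R$ are regular.
\end{rmk}

\end{document}
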